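# Generating Function Barcodes of Area-Preserving Maps of the Plane in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the generating function barcode of a composition of $N$ $C^1$-small Hamiltonian diffeomorphisms of the plane can be computed up to bottleneck distance $\varepsilon$ in time polynomial in both $N$ and $1/\varepsilon$. The previous bound was super-exponential in $N$. The algorithm never builds a chain complex. It replaces the map by a braid whose strands carry area, and deforms this braid by a discrete curvature flow that shortens bars at unit speed. The bars, of which there may be exponentially many, are counted by Burau traces as they disappear.

## 1. Introduction and main results

Since the work of Polterovich and Shelukhin [PS], barcodes have been a basic way of recording the action-filtered homology of a Hamiltonian diffeomorphism. For $\varphi\in\mathrm{Ham}_c(\mathbb R^{2n})$, a barcode $\mathcal B(\varphi)$ is provided by the generating function homology of Viterbo and Traynor [Vi, Tr]. It contains the spectral invariants $c_\pm(\varphi)$, the spectral norm $c_+-c_-$, and the boundary depth, which is the length of the longest finite bar.

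Haim-Kislev and Karin [HK] showed that $\mathcal B(\varphi)$ can be approximated by an algorithm. They write $\varphi$ as a composition of $N$ small maps, sample a generating function of $2nN$ variables, and reduce the boundary matrix of a cubical complex. For precision $\varepsilon$ their bound on the running time has the form $(N/\varepsilon)^{O(nN)}$. They ran the algorithm in the plane with $N=2$, and raised the problem of reaching larger $N$.

There is an apparent obstruction. On surfaces, positive topological entropy makes the number of long bars grow exponentially under iteration (see [CGG] and Section 4). Any complex that computes the barcode is then exponentially large. However, at precision $\varepsilon$ a barcode can be written compactly, as a list of distinct bars with their multiplicities in binary. Our main result is that in the plane this list can be found in polynomial time.

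**Theorem 1.1.** *There are a constant $C$ and a deterministic algorithm with the following property. Let $0<\varepsilon<1$, and let $\varphi_1,\dots,\varphi_N\in\mathrm{Ham}_c(\mathbb R^2)$ be supported in the unit disc, with $\|D\varphi_j-\mathrm{Id}\|\le\frac12$. The algorithm reads the generating functions of the $\varphi_j$ on a grid of mesh $\varepsilon/(CN)$, to accuracy $(\varepsilon/(CN))^2$. After at most $C(N/\varepsilon)^C$ bit operations it returns a graded barcode, with multiplicities in binary, whose bottleneck distance from $\mathcal B(\varphi_N\circ\dots\circ\varphi_1)$ is at most $\varepsilon$.*

**Corollary 1.2.** *The spectral invariants, the spectral norm and the boundary depth of $\varphi_N\circ\dots\circ\varphi_1$ can be computed within $\varepsilon$ in time polynomial in $N$ and $1/\varepsilon$.*

Larger supports are handled by rescaling. The proof uses only approximate values of the maps $\varphi_j$. It therefore also applies to the time-$T$ map of a non-autonomous Hamiltonian with bounded second derivatives, in time polynomial in $T/\varepsilon$.

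The proof rests on a structural property of barcodes in dimension two. We first concentrate the area on the strands of a braid. Suppose that this braid is pseudo-Anosov, and add its singular orbits as strands of zero area. The action of a fixed point is then its linking number with the area, and its Conley–Zehnder index is its linking number with the curvature of the flat structure, up to a constant. Now change the area of each $p$-pronged strand at the rate $p-2$. Every action decreases at a rate equal to its index, so every bar shrinks at unit speed. When a strand runs out of area we delete it and classify the braid again.

Reducible braids need corrections to this rule, which we make in one degree at a time. They lead to objects that we call *models*, defined in Section 2.

**Theorem 1.3.** *Let $X$ be a reduced model of area $W\ge1$. There is an explicit family of models $X_s$, $0\le s\le1$, such that $X_0=X$, the model $X_1$ is integral of area $W-1$, and the bars of index $0$ of $X_s$ are obtained from those of $X$ by replacing each $(b,d]$ with $(b,d-s]$.*

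**Earlier work.** On surfaces, spectral invariants have been described dynamically by Humilière, Le Roux and Seyfaddini [HLS] for autonomous flows, and by Connery-Grigg [CG] in terms of the linking of fixed points. Joly [Jo] builds barcodes from transverse foliations. The last two constructions involve the whole set of fixed points, which may be exponentially large. Dickstein and Zapolsky [DZ] approximate the median quasi-state of a function on the sphere.

We use Cotton-Clay's picture of the fixed points of a Nielsen–Thurston representative [CC]. Filtrations by linking with a braid appear in [GVV], and removing the shortest bar of a pair of curves is the idea behind Dietzsch's paper [Di]. Our area rule resembles von Neumann's law for planar foams. The sources of the braid algorithms are given in Section 3.2.

### Structure of the paper

Section 2 introduces models and describes their fixed points. Section 3 presents the algorithm and proves Theorems 1.1 and 1.3. Section 4 gives two examples.

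## 2. Preliminaries

### 2.1. Generating function barcode

As in [HK], $\mathcal B(\varphi)$ is the barcode over $\mathbb Z_2$ of the sublevel sets of a normalized generating function quadratic at infinity on $S^2\times\mathbb R^d$. For degenerate $\varphi$ it may be infinite, but only finitely many bars are longer than a given positive number.

We call the degree minus one the *index*, and write $\mathcal B_\nu$ for the bars of index $\nu$. There are two infinite bars, of index $-1$ and $1$, born at $c_-$ and $c_+$. The birth of a bar in $\mathcal B_\nu$ is an *endpoint of index $\nu$*, and its death is an endpoint of index $\nu+1$.

Angles are measured in full turns. The positive direction is the one in which a Hamiltonian flow turns around a maximum, and the full twist $\Delta^2$ is one positive turn. Given an isotopy $\varphi_t$, let $\mathrm{lk}(x,y)\in\mathbb R$ be the total turning of the vector $\varphi_t(y)-\varphi_t(x)$. We use the following standard facts.

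- **(P1)** The barcode is invariant under conjugation and is $1$-Lipschitz for Hofer's metric [Vi, Tr].
- **(P2)** The Hofer norm of $\varphi$ is at most $C\cdot\mathrm{diam}(\mathrm{supp}\,\varphi)\cdot\|\varphi-\mathrm{Id}\|_{C^0}$ [Ho].
- **(P3)** An endpoint of index $\nu$ is the action of a fixed point at which the linearized isotopy turns vectors by $\nu/2+O(1)$. If the fixed set in $S^2$ consists of finitely many submanifolds, the endpoints of index $\nu$ at level $c$ are counted by the local homology in index $\nu$ of the components with action $c$. A non-degenerate fixed point contributes once, in its Conley–Zehnder index [Th]. This index is $2\lfloor\rho\rfloor+1$ for a rotation by $\rho\notin\mathbb Z$, and twice the turning of the unstable direction for a hyperbolic point.
- **(P4)** The action of a fixed point is $\mathcal A(x)=\int\mathrm{lk}(x,y)\,dy$ [Be].
- **(P5)** Conjugating $\varphi$ by a reflection changes the sign of the generating function. By duality, a finite bar $(b,d]$ of index $\nu$ becomes a bar $(-d,-b]$ of index $-\nu-1$.

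**Lemma 2.1.** *Let $Z\subset\mathbb R$ be finite, and let $\delta$ be less than half of its smallest gap. Suppose that along a smooth path in $\mathrm{Ham}_c(\mathbb R^2)$ all endpoints of $\mathcal B_\nu$ stay within $\delta$ of $Z$. Then the barcode obtained by rounding these endpoints to $Z$ is constant along the path.*

*Proof.* If $b<d$ are farther than $\delta$ from $Z$, the number of bars containing $[b,d]$ is locally constant by (P1). These numbers determine the rounded barcode. ∎

### 2.2. Models and their barcodes

**Definition 2.2.** A *tree* $Y$, with area $a(Y)$, is one of the following.

- The empty tree $\emptyset$, of area $0$.
- A *ring* $R_{w,r}(Y')$ around a tree $Y'$, where $w\ge0$ and $r\in\mathbb R$. The area is $w+a(Y')$. We call $r$ the *moment* and $r/w$ the *rotation number* of the ring. If $w=0\ne r$, the ring is a *wall*, with rotation number $\pm\infty$. Rings $R_{0,0}$ are omitted. A tree $R_{w,r}(\emptyset)$ is a *leaf*.
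- A *node*. This consists of a braid $\beta$, areas $a_i\ge0$ on its strands that are constant along the cycles of its permutation, and a tree $Y_i$ of area $a_i$ for each fixed strand $i$. The area is $\sum a_i$.

A *model* is a triple $X=(Y,h,\kappa)$ with $h\in\mathbb R$ and $\kappa\in\mathbb Z$. It is *integral* if $h$ and all areas and moments are integers.

Each subtree has a *height*. The height of $Y$ is $h$. If $R_{w,r}(Y')$ has height $h'$, then $h(Y')=h'+r$. If a node has height $h'$, then
$$h(Y_i)=h'+\sum_{l\ne i}a_l\,\mathrm{lk}(i,l).$$

A *realization* of $X$ with precision $\eta$ is an area-preserving map of the plane, with an isotopy from the identity, assembled from the following parts.

- The *exterior* of a disc $D$ makes $\kappa$ full turns.
- A ring becomes a rigidly rotated annulus, or a disc in the case of a leaf. Its area is within $\eta$ of $w$, and its area times its rotation number is within $\eta$ of $r$.
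- A node becomes a disc with holes, carrying a chosen area-preserving representative of $\beta$ that is rigid near the boundary. Its area form is scaled to total area less than $\eta$. The hole of a strand with $Y_i\neq\emptyset$ contains a realization of $Y_i$. The other holes contain rigidly mapped discs of area within $\eta$ of $a_i$.
- Each non-empty subtree is joined to its surroundings by an annulus, its *junction*. There the map is a twist whose rotation number passes from the inner value $\rho^-$ to the outer value $\rho^+$, strictly monotonically unless they are equal. The junction is so thin that $\int(1+|\rho|)<\eta$.

All windings and indices refer to this isotopy. Accordingly, we shift the barcode by $2\kappa$ in index and by $h+\kappa\,\mathrm{area}(D)$ in level, so that (P4) reads $\mathcal A(x)=h+\int_D\mathrm{lk}(x,y)\,dy$. Up to $o(1)$ as $\eta\to0$, the actions are therefore
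$$
\begin{aligned}
&h(Y')+j\,a(Y') &&\text{on a circle of rotation } j\in\mathbb Z \text{ in or next to the junction of } Y',\\
&h'+r &&\text{at the centre of a leaf } R_{w,r}(\emptyset)\text{ of height } h',\\
&h'+\textstyle\sum_i a_i\,\mathrm{lk}(x,i) &&\text{at a fixed point } x \text{ in a node of height } h'.
\end{aligned}\tag{1}
$$

**Lemma 2.3.** *For each $\nu$, the barcodes $\mathcal B_\nu$ of realizations converge as $\eta\to0$ to a finite barcode $\mathcal B_\nu(X)$. It does not depend on the choices, and it is continuous in $h$, the areas and the moments.*

*Proof.* By (P3), only bounded $j$ matter in (1). The sum of $\mathrm{lk}(x,i)$ over a cycle of strands is an integer. It is bounded when the representatives in the nodes range over a compact family. So the relevant actions lie within $o(1)$ of a finite set.

Any two representatives are joined by a path, by Moser's theorem, and the remaining choices form a connected set. This includes the choice of realizing or omitting a ring $R_{0,0}$. Lemma 2.1 now gives the first two statements. Continuity follows because a precise realization of a nearby model is a slightly less precise realization of $X$. ∎

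**Lemma 2.4.** *The following moves do not change $\mathcal B(X)$.*

1. *Conjugating the braid in a node, or replacing a node with one strand by its subtree.*
2. *Cutting a node along an invariant family of disjoint discs. Each disc becomes one strand of the exterior braid and carries the total area inside it. A fixed disc carries its interior braid as a subtree.*
3. *Replacing a subtree of area zero by $\emptyset$, and deleting or inserting strands of area zero.*
4. *Replacing a node whose braid is a rigid rotation by $\rho\notin\mathbb Z$ with $R_{w,\rho w}(Y_0)$. Here $w$ is the area of the non-fixed strands, and $Y_0$ is the subtree on the fixed strand, or $\emptyset$ if there is none.*

*These moves preserve integrality.*

*Proof.* In (1) the two models have a common realization. In (2), choose a representative that preserves the discs. Inside the non-fixed discs deform it to a rigid map. This changes neither the fixed points nor their actions, so Lemma 2.1 applies.

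In (3), changing a map inside a disc of area $o(1)$ costs $o(1)$ in Hofer's metric. This follows from (P2) after making the disc round. Once such holes are filled rigidly, they may be regarded as part of the node.

In (4), represent the braid by the rotation, and deform the area form linearly to its average over all rotations. The fixed points and actions stay the same. Finally, $\rho w$ is an integer in an integral model, because each cycle has length equal to the denominator of $\rho$. ∎

### 2.3. Reduced models and their fixed points

A *twist node* has braid $\Delta^{2j}$ on $c\ge2$ strands of positive area. A *pseudo-Anosov node* has a pseudo-Anosov braid whose foliations have no singularities off the strands and the outer boundary.

In a pseudo-Anosov node, let $p_i$ and $p_\infty$ be the numbers of prongs at the strands and at the outer boundary. Then $\sum_i(2-p_i)=2+p_\infty$. Let $\rho_i$ and $\rho_\infty$ be the rotation numbers at the fixed strands and at the outer boundary. The numbers $r_i=p_i\rho_i$ and $r_\infty=p_\infty\rho_\infty$ are integers.

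**Definition 2.5.** A model is *reduced* if it is integral, all its non-empty subtrees have positive area, all its nodes are twist or pseudo-Anosov nodes, and every strand of area zero has at least three prongs.

Models with only these two kinds of nodes have *standard realizations* (compare [CC]). Rings with $w>0$ are given their exact rotation numbers, and twist nodes turn rigidly.

Near a $p$-pronged point, a pseudo-Anosov map is an isometry composed with the flow of $\mathrm{const}\cdot I\sin(2\pi p\theta)$, in action-angle coordinates $(I,\theta)$. We replace $I$ by a function that vanishes near $0$, then has positive derivative, and soon equals $I$. The map becomes rigid on a small disc, inside which we cut the hole. The rays $\sin(2\pi p\theta)=0$ remain invariant under the flow, and there are no critical points between them. So no fixed points are created outside the rigid disc.

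The fixed set of a standard realization has three kinds of components.

- **Regular points** of pseudo-Anosov nodes. They are hyperbolic, and we write $\mu(x)$ for their index.
- **Centres** of rigid discs with rotation number $\rho\notin\mathbb Z$.
- **Plateaus.** These are the other components. Each is a circle or a planar subsurface of $S^2$ with an integer rotation number $j$. Its action is given by (1) at any junction that it meets.

A circle is regarded as having two boundary circles, one on each side. A boundary circle of a plateau is *mixed* if it borders on the non-rigid part of a pseudo-Anosov node. Otherwise it lies in a junction, and *faces* the ring, node or exterior at the far end of that junction. Such a circle is *lower* if it is an outer circle facing a rotation number greater than $j$, or an inner circle facing one less than $j$. In the opposite cases it is *higher*.

A plateau is a *peak* if all its boundary circles are lower, and a *pit* if all are higher.

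Near a plateau $P$, the isotopy consists of $j$ full turns and the flow of an autonomous Hamiltonian whose critical set is $P$. This Hamiltonian decreases away from $P$ along the lower circles, and along $p$ arcs of each mixed circle with $p$ prongs. Call this part of the boundary $\partial_-P$. The local homology in index $\nu$ is $H_{\nu+1-2j}(P,\partial_-P)$. If $P$ has $b$ boundary circles, its ranks are
$$
[\text{pit}],\qquad b-2+\sum_{\text{mixed}}p+[\text{peak}]+[\text{pit}],\qquad[\text{peak}]\tag{2}
$$
in the indices $2j-1$, $2j$ and $2j+1$ respectively. A bracket equals $1$ if $P$ is of that type and $0$ otherwise.

**Lemma 2.6.** *In a pseudo-Anosov node, every regular point $x$ and every fixed strand $i$ satisfy*
$$
\mu(x)=\sum_l(2-p_l)\,\mathrm{lk}(x,l)-r_\infty,\qquad r_i=\sum_{l\ne i}(2-p_l)\,\mathrm{lk}(i,l)-r_\infty.\tag{3}
$$

*Proof.* Let $f$ be the pseudo-Anosov map and $z_l$ the punctures. Twice the angle of the unstable line field has degree $2-p_l$ around $z_l$. So it equals $\sum(2-p_l)\arg(x-z_l)+g(x)$ modulo $1$, for a bounded continuous real function $g$.

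Transport the line field by the isotopy. At time one it returns to itself. Hence twice its turning along the trajectory of any point $x$ equals
$$\sum_l(2-p_l)\,\mathrm{lk}(x,l)+g(f(x))-g(x)+c_0$$
for a constant $c_0$. Averaging along an orbit on the outer boundary gives $2\rho_\infty=(2+p_\infty)\rho_\infty+c_0$, so $c_0=-r_\infty$. Evaluating at a fixed point gives the first formula. Averaging on the boundary circle at $z_i$ gives $2\rho_i=(2-p_i)\rho_i+\sum_{l\ne i}(2-p_l)\mathrm{lk}(i,l)-r_\infty$, which is the second. ∎

The regular points can be counted without listing them. Let $\mathrm{Bur}(\beta)$ be the unreduced coloured Burau matrix, with variables $t_l$ that are constant along cycles. The twisted Lefschetz formula [Fr, Mat] says that the sum of $\prod t_l^{\mathrm{lk}(x,l)}$ over the fixed points in the disc with holes, weighted by the fixed point index, is $1-\mathrm{tr}\,\mathrm{Bur}(\beta)$.

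A regular point has fixed point index $-(-1)^{\mu(x)}$. A boundary circle with integer rotation number and $p$ prongs has fixed point index $-p$. Substituting $t_l=q^{a_l}u^{2-p_l}$ in a node of height $h'$, and using (1) and (3), we get
$$
q^{h'}u^{-r_\infty}\big(\mathrm{tr}\,\mathrm{Bur}(\beta)-1\big)=\sum_{x\text{ regular}}q^{\mathcal A(x)}(-u)^{\mu(x)}+\sum_{\text{mixed circles}}p\,q^{\mathcal A}u^{2\rho}.\tag{4}
$$
The first sum has no cancellations. So (4) gives the number of regular points with each action and index.

### 2.4. Peaks do not start bars of even index

**Lemma 2.7.** *In a standard realization, the number of bars of index $2j-1$ dying at level $c$ is at least the total rank in index $2j$ of the peaks with action $c$. The number of bars of index $2j$ born at $c$ is at least the corresponding total rank for pits.*

*Proof.* The second statement follows from the first by (P5). Let $\varphi$ be the realization, and let $P$ be the union of its peaks with rotation number $j$ and action $c$.

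We raise $P$ by a large amount $t$. Just beyond each boundary circle choose a thin collar inside the junction. On outer collars we increase the rotation number, so that it rises once and falls once and its integral grows by $t$. On inner collars we decrease it in the same way. The new map $\varphi'$ is the composition of $\varphi$ with the flow of a function $0\le K\le t$. This function equals $t$ near $P$ and vanishes beyond the collars.

The new fixed circles in the inner collars have index at most $2j-1$. In an outer collar, the only new circle contributing to index $2j+1$ is the pit of rotation number $j+1$ on the falling part. Its action is bounded independently of $t$. The old fixed points outside $P$ keep their actions.

For large $t$, therefore, $\varphi'$ has no endpoint of index $2j+1$ above $c+t$. Infinite bars have odd index, so no bar of index $2j$ is born at $c+t$. For a generating function $S'$ of $\varphi'$, this says that the connecting map from $H(\{S'\le c+t\},\{S'<c+t\})$ to the homology of $\{S'<c+t\}$ is injective in index $2j$.

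Split the flow of $K$ into $l$ short steps, with generating functions $F_1,\dots,F_l$. By the Hamilton–Jacobi equation, $F_i\le t/l$, with equality near $P$. If $S$ generates $\varphi$, Chekanov's composition formula (see [HK]) gives generating functions
$$S'=S\#F_1\#\cdots\#F_l,\qquad S^0=S\#0\#\cdots\#0$$
of $\varphi'$ and $\varphi$ on the same space. We make both quadratic at infinity with the same cutoff. Then $S'\le S^0+t$, with equality near the critical set over $P$.

The inclusion $(\{S^0\le c\},\{S^0<c\})\subset(\{S'\le c+t\},\{S'<c+t\})$ is thus the identity on the local homology of $P$. It commutes with the connecting maps. So the connecting map for $S^0$ is injective on the local homology of $P$ in index $2j$. Its rank is the number of bars of index $2j-1$ dying at $c$. ∎

## 3. The approximation algorithm

For a braid $\beta$, let $X(\beta)$ be the model with a single node $\beta$, all areas equal to $1$, leaves $R_{1,0}(\emptyset)$ on the fixed strands, and $h=\kappa=0$. Theorem 1.1 will follow from an exact statement.

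**Theorem 3.1.** *If $\beta$ is a word of length $L$ on $W$ strands, then $\mathcal B(X(\beta))$ can be computed exactly in time polynomial in $W$ and $L$.*

Step 1 reduces Theorem 1.1 to Theorem 3.1. The algorithm then repeats three operations: it reduces the model (Step 2), shortens its bars by one (Step 3), and counts the bars that have disappeared (Step 4).

### 3.1. Step 1 - From samples to a braid

**Lemma 3.2.** *Given $m\in\mathbb N$ and samples of mesh $1/(Cm)$ and accuracy $1/(Cm)^2$, one can compute in polynomial time a braid word $\beta$ on $W=16m^2$ strands, of length $O(NW^2)$, such that*
$$d_{\mathrm{bot}}\big(\mathcal B(\varphi_N\circ\dots\circ\varphi_1),\ m^{-2}\mathcal B(X(\beta))\big)\le CN/m.$$

*Proof.* Tile $[-2,2]^2$ by squares of side $1/m$, with centres $z_i$, and fix $j$. The generating function of $\varphi_j$ has uniformly bounded second derivatives. So finite differences of the samples determine rational points $y_i$ within $1/(100m)$ of $\varphi_j(z_i)$. We choose them in general position.

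We follow Lax [La]. Since $\varphi_j$ preserves area, Hall's theorem gives a permutation $\pi$ such that the image of the $i$-th square meets the $\pi(i)$-th square. Then $|y_i-z_{\pi(i)}|\le2/m$. We find some permutation with this last property by bipartite matching.

Define a braid $b_j$ as follows. First move all $z_i$ linearly to $y_i$. There are no collisions, because $\|D\varphi_j-\mathrm{Id}\|\le\frac12$. Then colour the segments $[y_i,z_{\pi(i)}]$ with $O(1)$ colours, so that segments of one colour are disjoint, and move the points along them one colour at a time. In a generic projection each pair of strands crosses $O(1)$ times. Let $\beta$ be the product of the $b_j$.

Compose $\varphi_j$ with area-preserving pushes supported near the segments $[\varphi_j(z_i),y_i]$ and $[y_i,z_{\pi(i)}]$. Correct the result inside small discs so that it is an untwisted translation near each $z_i$. We get a map $\psi_j$ that represents $b_j$ and satisfies $\|\psi_j-\varphi_j\|_{C^0}\le C/m$.

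Let $\omega$ be the standard area form. Let $\sigma$ be a periodic sum of narrow bump forms, one of area $m^{-2}$ at the centre of each square. Every $\psi_j$ preserves $\omega_\eta=\eta\omega+(1-\eta)\sigma$. Integrating the density first in one coordinate and then in the other gives a diffeomorphism $\theta$ that preserves each square and satisfies $\theta^*\omega=\omega_\eta$.

The map $\theta\psi_j\theta^{-1}$ preserves $\omega$, and is $C/m$-close to $\varphi_j$ uniformly in $\eta$. By (P2) and the bi-invariance of Hofer's metric, the composition of these maps is within Hofer distance $CN/m$ of $\varphi_N\circ\dots\circ\varphi_1$. After multiplying areas by $m^2$, this composition is a realization of $X(\beta)$. Let $\eta\to0$ and apply (P1). ∎

### 3.2. Step 2 - Reducing a model

We need the Nielsen–Thurston decomposition, together with the singular orbits, in time polynomial in the number of strands as well as in the word length. For a fixed surface, polynomial algorithms for the Nielsen–Thurston classification and related data are given in [Ca, BW, MSTY]. Baroni [Ba] decides the type uniformly in the surface. We give an argument that yields the additional data needed here.

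We must also stop the words from growing from one round to the next. For even $L$, call a braid *$L$-bounded* if it is conjugate to $\Delta^{-L}$ times a product of $2L$ permutation braids. A word of length at most $L$ is $L$-bounded. Given any word for an $L$-bounded braid on $n$ strands, cycling and decycling find a conjugate of this form, of length $O(Ln^2)$, in polynomial time [BKL].

**Proposition 3.3.** *Given an integral model of area $W$ whose braids are $L$-bounded, one can compute in polynomial time a reduced model with the same barcode, together with its prong and rotation numbers. Its braids are $L$-bounded, have at most $2W$ strands, and are written as words of length $O(LW^2)$.*

**Lemma 3.4.** *$L$-boundedness is preserved by deleting cycles of strands, by passing to an exterior braid, and by adding the singular orbits to a pseudo-Anosov braid.*

*Proof.* Deleting strands takes permutation braids to permutation braids, and $\Delta$ to $\Delta$. For the rest we use Lee's inequalities [Le] for the summit infimum and supremum:
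$$\inf{}_s\beta\le\tfrac1k\inf{}_s\beta^k<\inf{}_s\beta+1,\qquad \sup{}_s\beta-1<\tfrac1k\sup{}_s\beta^k\le\sup{}_s\beta.$$
They show that $\beta$ is $L$-bounded if and only if $\beta^k$ is $kL$-bounded. So we may assume that all strands and singular points are fixed. An exterior braid is then obtained by deleting strands. It remains to add one singular fixed point $x$ at a time.

We use a decomposition into twist maps, as in [LC, GVV]. Write $\Delta^L\beta$ as a product of $2L$ permutation braids. Realize it by a map $g$ composed of $2L$ quarter turns of the plane and vertical shears by compactly supported functions. This is possible because a shear sets the heights of the points arbitrarily, and the next quarter turn converts heights into horizontal positions. During a quarter turn, any two points exchange their horizontal order at most once, and positively. So *every* finite set of fixed points of $g$ traces a product of $2L$ permutation braids.

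The Nielsen class of $x$ has non-zero index. It is not related to a puncture or to the boundary, since a lift of a pseudo-Anosov map has at most one fixed point in the completed flat universal cover. Hence $g$ has an interior fixed point $x'$ in the corresponding class. By the Birman exact sequence, the mapping class obtained by marking a fixed point is determined up to conjugacy by the corresponding lift. So adding $x$ and adding $x'$ give conjugate braids. ∎

In the rest of this subsection, $\beta$ is a word of length $\ell$ on $n$ strands, and "polynomial" refers to $n$ and $\ell$. Add a stationary puncture on each side of the strands, and one at infinity. Let $T$ be Dynnikov's ideal triangulation of the resulting punctured sphere [DDRW]. Each generator acts on $T$ by four flips near the two strands involved.

A measured lamination is given by its weights $v_e$ on the edges, subject to the triangle inequalities. A flip in a quadrilateral with sides $a,b,c,d$ replaces $v_e$ by
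$$\max(v_a+v_c,\ v_b+v_d)-v_e.$$
The larger term indicates which pair of opposite sides is joined by leaves. The measure of these leaves is $\frac12|v_a+v_c-v_b-v_d|$. Choosing a pair of opposite sides for each of the $4\ell$ flips defines a closed *cell* of weights. On a cell, $\beta$ acts by an integer matrix with entries of polynomial bit size.

Recall that a curve crossing the canonical reduction system has infinite orbit [BLM], and that boundary curves of pseudo-Anosov pieces are canonical.

**Lemma 3.5.** *The weights of a canonical reducing curve have polynomial bit size. Given the weights of an invariant multicurve $\mathcal C$ made of canonical curves, one can compute in polynomial time a braid word that makes $\mathcal C$ round.*

*Proof.* For the first statement we use linear inequalities, as in [Bel]. Consider the cone of invariant weights in a cell containing $\mathcal C$. By Cramer's rule, its extreme rays are spanned by invariant multicurves of polynomial bit size. A multiple of $\mathcal C$ is a normal sum of multiples of $O(n)$ such multicurves $V_i$, which we take to be geodesic.

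A component $\gamma$ of $\mathcal C$ is then isotopic into a neighbourhood of $\bigcup V_i$. Being canonical, it crosses no $V_i$. So it is a component of some $V_i$, or is parallel to a boundary curve of that neighbourhood. Its weights are at most twice the sum of the weights of the $V_i$.

For the second statement, Cumplido's algorithm [Cu] finds the shortest positive braid that makes $\mathcal C$ round, one letter at a time, from its Dynnikov coordinates. Any word becomes positive after multiplication by full twists. So it suffices to show that some word of polynomial length makes $\mathcal C$ round.

Dynnikov and Wiest [DW] make $\mathcal C$ round by at most $9n\log_2\|\mathcal C\|$ powers of half twists on consecutive strands, where $\|\mathcal C\|$ counts intersections with the real axis. Thus $\mathcal C=g_1\cdots g_R(\mathcal C_0)$, with $\mathcal C_0$ round and $R$ polynomial, where each $g_i$ is a generator or a $k_i$-th power of the Dehn twist about a round curve $c_i$. Take $R$ minimal, and put $\gamma_i=g_1\cdots g_{i-1}(c_i)$. The $\gamma_i$ are distinct, since otherwise two factors could be merged. Each crosses $\mathcal C$, since otherwise its factor could be omitted.

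Let $\mathrm{tw}_\gamma$ denote relative twisting in the annular cover of $\gamma$ [MM]. It is additive up to $O(1)$, and is bounded by the intersection number plus $O(1)$. A power of a twist about a different curve $\gamma'$ changes it by $O(1)$ if $\gamma'$ is disjoint from $\gamma$. If $\gamma'$ crosses $\gamma$, the change is bounded in terms of the intersection number with $\gamma'$, which the twist preserves.

Apply this along the triangulations $g_1\cdots g_i(T)$. We get a polynomial bound $P$ such that $|\mathrm{tw}_{\gamma_i}(T,\mathcal C)|\ge|k_i|-P$, while $|\mathrm{tw}_\gamma(T,\mathcal C)|\le P$ for every other $\gamma$ crossing $\mathcal C$. Since $\mathcal C$ is invariant,
$$\mathrm{tw}_{\beta^t\gamma_i}(T,\mathcal C)=\mathrm{tw}_{\gamma_i}(\beta^{-t}T,\mathcal C)=\mathrm{tw}_{\gamma_i}(T,\mathcal C)+O(t\ell).$$
The curves $\beta^t\gamma_i$, $0\le t\le R$, are distinct because they cross a canonical curve. So one of them is not among $\gamma_1,\dots,\gamma_R$. This gives $|k_i|\le2P+O(R\ell)$. ∎

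The next lemma adapts an idea of [MSTY]: iteration finds the right linear piece long before it finds the eigenvector.

**Lemma 3.6.** *One can decide in polynomial time whether $\beta$ has a pseudo-Anosov piece. If it has one, one can compute a real algebraic number $\lambda>1$ and a non-zero measured lamination $\Lambda$, with weights in $\mathbb Q(\lambda)$, such that $\beta\Lambda=\lambda\Lambda$.*

*Proof.* Such a lamination exists exactly when there is a pseudo-Anosov piece, and it is then a sum of unstable laminations of such pieces [FLP]. Penner's bound [Pe] gives $\log\lambda\ge\mathrm{const}/n$.

Suppose one exists. It lies in some cell, so $\lambda$ is an algebraic integer of degree $O(n)$ whose conjugates are at most $2^{\mathrm{poly}}$ in modulus. Choose $\Lambda$ on an extreme ray of the cone of $\lambda$-eigenvectors in that cell. By Cramer's rule we may take its weights to be integer polynomials in $\lambda$ of polynomial size. The norm of a non-zero algebraic integer is at least one. Hence any non-zero measure of leaves joining opposite sides of one of the $4\ell$ quadrilaterals is at least $2^{-\mathrm{poly}}$.

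Let $T'=\beta^K(T)$. Then $i(\Lambda,T')=\lambda^{-K}i(\Lambda,T)$. For a polynomially large $K$, depending only on $n$ and $\ell$, this is smaller than all those non-zero measures.

Lift $T'$ to the universal cover, and push all endpoints of its edges infinitesimally counterclockwise. The four vertices of a lifted quadrilateral now determine four distinct ends of the trivalent tree dual to $T'$. Some edge of this tree separates two of these ends from the other two. So some pushed edge joins a pair of opposite sides.

This selects a pair of sides for every flip, and hence a cell. The pair is given by the sign of a shear coordinate of the pushed triangulation. These coordinates all equal $1$ with respect to $T'$, and they are updated through $O(K\ell)$ flips by the usual piecewise linear rule [FG]. So the cell is computed in polynomial time.

If leaves of $\Lambda$ joined the other pair of sides at some flip, all of them would cross an edge of $T'$. This contradicts the choice of $K$. So $\Lambda$ lies in the selected cell.

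For each real eigenvalue $\lambda>1$ of the matrix of that cell, we now look for a non-zero eigenvector in the cell. This is a linear program over a number field of degree $O(n)$, which is solvable in polynomial time [Bl]. Any solution is a lamination of the required kind. If there is none, $\beta$ has no pseudo-Anosov piece. ∎

*Proof of Proposition 3.3.* We apply the moves of Lemma 2.4. First remove all subtrees and strands of area zero, and all nodes with one strand. Consider a remaining node $\beta$, and apply Lemma 3.6.

*Case 1: there is no pseudo-Anosov piece.* For two strands, let $\rho(i,l)$ be the average of $\mathrm{lk}$ over the orbit of the pair. The outermost piece of the canonical decomposition is conjugate to a rotation by some $\rho_0$. Pairs in different holes of this piece have $\rho(i,l)=\rho_0$.

In a hole with several strands, the pairs separated by the next piece share a value different from $\rho_0$. Otherwise no power of $\beta$ would twist about the boundary of the hole, and that curve would not be canonical. So the holes are the components of the graph that joins $i$ and $l$ when $\rho(i,l)\ne\rho_0$. Moreover, $\rho_0$ is the only value for which this graph is disconnected.

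We thus find $\rho_0$ and the holes. The outer piece becomes a twist node or a ring, and we continue inside the fixed holes.

*Case 2: we have $\beta\Lambda=\lambda\Lambda$.* Add $2$ to every weight of $\Lambda$. The new weights define a foliation $\mathcal F$ with a disc of closed leaves around each puncture and one three-pronged singularity inside each triangle. Mark these singularities.

At a flip with $v_a+v_c\ne v_b+v_d$, the foliation is unchanged and each marked point lies in a definite new triangle. In case of equality, the two marked points are joined by a saddle connection, and we carry them through a Whitehead move. For each letter of $\beta$ this prescribes one of finitely many local motions of the marked points. We obtain a braid word $\beta^+$ of length $O(\ell)$ on $O(n)$ strands. It extends $\beta$ by strands to which we give area zero.

Let $\Gamma$ be the union of the peripheral discs, the marked points and all saddle connections of $\mathcal F$. Let $U$ be a regular neighbourhood of $\Gamma$. The Whitehead moves take place inside $U$. So $\beta^+$ preserves $U$ and the foliation outside it, and scales the measure there by $\lambda$.

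On each component of the complement of $U$, the foliation has no closed leaves, no interior singularities and no saddle connections. The return map of the component is therefore pseudo-Anosov with this foliation [FLP]. The prongs at a boundary circle are the infinite separatrices through it. A hole that contains no strand of $\beta$ has at least three prongs. Thus these components are pseudo-Anosov pieces of $\beta$ with their singular orbits added.

It remains to compute $\Gamma$. The non-peripheral curves of $\partial U$ are canonical for $\beta^+$. They meet $T$ minimally, because an arc of $\partial U$ that returns to the same side of a triangle surrounds the marked point. Every saddle connection runs along $\partial U$ or along a peripheral leaf. By Lemma 3.5 it therefore crosses $T$ at most $B=2^{\mathrm{poly}}$ times.

The first $B$ steps of a separatrix are determined by the signs of linear forms in the weights, with integer coefficients of size $O(B)$. Write the weights in the basis $1,\lambda,\lambda^2,\dots$ of $\mathbb Q(\lambda)$, and replace $\lambda$ by a rational number within $2^{-\mathrm{poly}}$ of it. Forms that vanished still vanish. The others keep their signs, by the norm bound used in Lemma 3.6. After clearing denominators, we have an integral foliation with the same saddle connections of length at most $B$.

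The weighted orbit-counting algorithm of Agol, Hass and Thurston [AHT] applies to the interval pairings given by the corners of the triangles. In polynomial time it finds the endpoints of every saddle connection of this integral foliation, and the number of its arcs at each corner. Keeping those of length at most $B$ gives $\Gamma$, the prong numbers, and the coordinates of $\partial U$.

By Lemma 3.5 we conjugate $\beta^+$ so that $\partial U$ is round, and then cut along it. For round curves, words for the interior and exterior braids are obtained by deleting strands. The fixed components of the complement of $U$ become pseudo-Anosov nodes.

In the other nodes we delete the strands of area zero, shorten the words by Lemma 3.4 and [BKL], and repeat. Each pseudo-Anosov piece has at least three holes containing strands of $\beta$. So the sum of (number of strands $-\,1$) over the unfinished nodes drops, and there are at most $W$ repetitions.

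The pseudo-Anosov nodes are $L$-bounded by Lemma 3.4, and we shorten their words too. They have at most $2W$ strands, since $\sum(2-p_i)>0$.

Finally, if $\Delta^{2k}\le\beta^K<\Delta^{2k+2}$ in the Dehornoy order, then $k\le K\rho_\infty\le k+1$ [Mal]. Comparisons in this order take polynomial time [DDRW]. Taking $K=2p_\infty$ determines $r_\infty$, and (3) gives the $r_i$. ∎

### 3.3. Step 3 - Shortening the bars

Let $X=(Y,h,\kappa)$ be reduced, with $Y\ne\emptyset$, and let $0<s<1$. We construct $X_s$ in two stages.

**Moving the area.** For each non-empty subtree $Y'$ we define a tree $F(Y')$ of area $a(Y')-s$.

- **(F1)** A leaf $R_{w,r}(\emptyset)$ becomes $R_{w-s,\,r-s}(\emptyset)$.
- **(F2)** Any other ring $R_{w,r}(Y'')$ becomes $R_{w,r}(F(Y''))$.
- **(F3)** In a twist node $\Delta^{2j}$ with $c$ strands, replace each $Y_i$ by $F(Y_i)$. Surround the node by the ring $R_{s(c-1),\,s(c-1)j}$.
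- **(F4)** In a pseudo-Anosov node, replace each $a_i$ by $a_i+s(p_i-2)$. Surround the node by the ring $R_{s(p_\infty+1),\,sr_\infty}$. On a fixed strand, replace $Y_i$ by
$$R_{s(p_i-1),\,sr_i}(F(Y_i))\ \text{ if } Y_i\ne\emptyset,\qquad R_{s(p_i-2),\,s(r_i-1)}(\emptyset)\ \text{ if } Y_i=\emptyset.$$
In the second case we speak of a *new leaf*.

All areas remain non-negative, because $X$ is reduced. Give $F(Y)$ the height $h$. Substituting into the definition of heights and using (3), we find:

- each $F(Y')$ has the same height as $Y'$;
- a new leaf has height $h(Y_i)-sr_i$;
- a regular point $x$ has action $\mathcal A(x)-s\mu(x)$.

Call the junctions of the trees $F(Y')$ *old*, and the other junctions *new*. A new junction either surrounds a new leaf, or lies between a node and an added ring. In the latter case the rotation numbers of the node and of the ring have the same sign ($+$, $-$ or $0$), and the other side of the ring is an old junction.

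**Lowering the peaks.** Consider the peaks of rotation number $0$, other than new leaves. By the previous paragraph, their boundary circles face rings or the exterior, with one exception: an outer circle may face a twist node with $j\ge1$.

For each twist node where this happens, subtract $s$ from the moment of the ring that (F3) put around it, and surround each of its subtrees by a wall $R_{0,s}$. This changes no height at an old junction.

Now every boundary circle of these peaks faces the exterior, or a ring whose moment is at least $s$ in absolute value. Move the moment of each such ring towards zero by $s$. If a peak contains or faces the exterior, also decrease $h$ by $s$. A ring with positive moment can face such a peak only on its inner side, and one with negative moment only on its outer side, so no ring is changed twice.

The effect is to lower by $s$ the heights at the junctions that meet these peaks. The heights at the other old junctions, and those of the pseudo-Anosov nodes, stay the same. The resulting model is $X_s$.

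The signs used in the construction do not depend on $s\in(0,1)$. So the parameters of $X_s$ are affine in $s$ with integer coefficients. The family extends to $X_0=X$ and to an integral model $X_1$ of area $a(Y)-1$.

**Lemma 3.7.** *Let $0<s<1$. In $X_s$, every fixed component with local homology in index $1$ has action in $\mathbb Z-s$. Every fixed component with local homology in index $0$ is a peak or has action in $\mathbb Z$.*

*Proof.* For regular points this follows from the formula $\mathcal A(x)-s\mu(x)$. By (2) and (P3), it remains to consider centres with rotation number in $(0,1)$, plateaus with rotation number $0$, and pits with rotation number $1$.

Call an old junction *ordinary* if it meets no lowered peak. At an ordinary junction the height lies in $\mathbb Z$ and the area lies in $\mathbb Z-s$. An old junction with $\rho^->0$ is always ordinary.

*Centres.* A leaf from (F1) with positive rotation number has an ordinary junction and moment $r-s$. So its centre has action in $\mathbb Z-s$. The centre of a new leaf has action $h(Y_i)-sr_i+s(r_i-1)\in\mathbb Z-s$.

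*Plateaus with rotation number $0$.* Before the lowering, such a plateau either meets an old junction, or lies at a new leaf with $r_i\in\{0,1\}$. In the first case, and for $r_i=0$, its action is an integer. For $r_i=1$ it is the new leaf itself, a peak with action in $\mathbb Z-s$. The lowering moves all the other peaks to $\mathbb Z-s$, and leaves the remaining actions alone.

The lowering changes no sign of a rotation number, except that some rings acquire moment zero. There are three ways in which this happens.

- The ring is a leaf faced by a peak. The peak grows and remains a peak.
- The ring lies between a peak and a node whose rotation number has the former sign of the ring. Again the peak remains a peak.
- The ring surrounds a twist node with $j=1$. It then belongs to a plateau that has a higher boundary circle and meets an ordinary junction. This plateau is not a peak and has integer action.

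*Pits with rotation number $1$.* It suffices to show that such a pit meets an ordinary junction or is a new leaf. If it contains the exterior, then the outermost junction has $\rho^-\ge1$ and is ordinary. Otherwise its outer boundary circle lies in a junction with $\rho^-\ge1>\rho^+$. If this junction is old, it is ordinary. We go through the new junctions.

- *Just outside a pseudo-Anosov node.* Here $r_\infty/p_\infty\ge1>r_\infty/(p_\infty+1)$ forces $\rho_\infty=1$. The plateau has a mixed circle, so it is not a pit.
- *Just inside a pseudo-Anosov node, around a ring.* Here $r_i\le p_i-1$. So $\rho^-\ge1$ forces $r_i=p_i-1$, with the ring unchanged by the lowering. The ring has rotation number $1$, and the plateau extends across it to an ordinary junction.
- *Around a new leaf.* Again $r_i=p_i-1$, and the plateau is the leaf.
- *Just outside a twist node.* Here $\rho^-=j$, and $\rho^+$ is $j$ or $j-1/(c-1)$. So $j=1$, and the node is one that a peak faced. The plateau contains the node, and has a lower boundary circle in the hole of that peak. So it is not a pit.
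- *Between an inserted wall and a twist node.* Here $\rho^+=j\ge1$, so this case does not occur. ∎

*Proof of Theorem 1.3.* Fix $s\in(0,1)$ and take a standard realization of $X_s$. By Lemma 3.7, every bar of index $0$ dies within $o(1)$ of $\mathbb Z-s$. By Lemmas 3.7 and 2.7, it is born within $o(1)$ of $\mathbb Z$. In particular,
$$\text{every bar of index }0\text{ has length at least }1-s-o(1).\tag{5}$$
So the bars of $\mathcal B_0(X_s)$ have the form $(b,d-s]$ with integers $b<d$. By Lemma 2.3, the multiset of pairs $(b,d)$ is constant for $s\in(0,1)$. Letting $s\to0$ identifies it with $\mathcal B_0(X)$. Letting $s\to1$ gives the statement for $X_1$, where the bars of length one have disappeared. ∎

### 3.4. Step 4 - Extracting the barcode

**Lemma 3.8.** *Let $X$ be reduced and non-empty, and let $X'$ be a reduced form of $X_1$. From $X$ and $X'$ one can compute the multiplicities of all bars $(b,b+1]$ in $\mathcal B_0(X)$. The time is polynomial in the sizes of $X$ and $X'$, with their parameters written in unary.*

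*Proof.* Choose $J\geq 1$ so that $-J$ is smaller than $\kappa$, than all rotation numbers at nodes, and than all $\mu(x)/2$, in both models. For a barcode $\mathcal B$, let $b_\nu$ and $d_\nu$ be the sums of $q^{\text{birth}}$ and $q^{\text{death}}$ over $\mathcal B_\nu$. When taking limits, we regard $q^c$ as a point mass at $c$. Put
$$
e(\mathcal B)=b_0+\sum_{\nu=-2J}^{-1}(-1)^\nu(b_\nu-d_\nu)=b_{-2J}+\sum_{\nu=-2J+1}^{0}(-1)^\nu(b_\nu+d_{\nu-1}).
$$

Suppose that barcodes converge, with boundedly many bars in these indices. The first expression shows that a bar of negative index that shrinks to a point contributes nothing in the limit. So $e$ converges to $e$ of the limit barcode, plus the births of the bars of index $0$ that shrink to points. By Theorem 1.3,
$$
\lim_{s\to0}e(\mathcal B(X_s))=e(\mathcal B(X)),\qquad
\lim_{s\to1}e(\mathcal B(X_s))=e(\mathcal B(X'))+\sum_{(b,b+1]\in\mathcal B_0(X)}q^b.\tag{6}
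$$
Likewise, (5) shows that for $0<s<1$ the quantity $e(\mathcal B(X_s))$ is the limit of $e$ for standard realizations of $X_s$.

For a realization we use the second expression. The term $b_\nu+d_{\nu-1}$ counts the endpoints of index $\nu$. By (P3) it is given by (1), (2) and (4). By the choice of $J$, the only components with local homology in index $-2J$ are circular or annular peaks and pits. By Lemma 2.7, $b_{-2J}$ counts exactly the pits.

The actions are affine in $s$ and the rotation numbers are fractional linear in $s$. So the list of components in our range of indices is constant for $s$ near $0$, and also for $s$ near $1$. It contains polynomially many centres and plateaus. The regular points are counted by multiplying Burau matrices, whose entries are Laurent polynomials in two variables with polynomially bounded degrees and bit sizes.

Thus both limits in (6) are computable in polynomial time. The first, applied to $X'$, gives $e(\mathcal B(X'))$. If $X'$ is empty, its barcode consists of the two infinite bars, born at its height. Subtracting $e(\mathcal B(X'))$ from the second limit gives the result. ∎

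*Proof of Theorem 3.1.* We describe the computation here, and bound its cost in Section 3.5.

*Bars of index $2k$.* Compose the isotopy of $X(\beta)$ with $-k$ full turns. This gives the model with braid $\Delta^{-2k}\beta$, leaves $R_{1,-k}(\emptyset)$, $h=kW$ and $\kappa=-k$. Its bars of index $0$ are the bars of index $2k$ of $X(\beta)$.

Let $X^{(0)}$ be its reduced form, and let $X^{(t+1)}$ be the reduced form of $(X^{(t)})_1$. The model $X^{(W)}$ is empty. By Theorem 1.3, the multiplicity of $(b,b+t+1]$ in $\mathcal B_{2k}(X(\beta))$ equals that of $(b,b+1]$ in $\mathcal B_0(X^{(t)})$. Lemma 3.8 computes the latter.

*Finite bars of odd index.* By (P5), they are obtained from the bars of even index of the mirror braid.

*Infinite bars.* The Euler characteristic of local homology, graded by index, is minus the fixed point index. Apply the Lefschetz formula of Section 2.3 with all $t_l=q$, and add the contributions of the fixed leaves and of the exterior disc. This gives
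$$
\sum_\nu(-1)^\nu\!\!\sum_{\substack{(b,d]\in\mathcal B_\nu\\ d<\infty}}\!\!(q^b-q^d)\;-\;q^{c_-}-q^{c_+}=\mathrm{tr}\,\mathrm{Bur}(\beta)-2-\sum_{i\text{ fixed}}q^{h(Y_i)}.
$$
The finite bars are already known and $c_-\le c_+$, so this determines $c_\pm$. ∎

### 3.5. Complexity analysis

In an $L$-bounded braid, written as in Proposition 3.3, all rotation numbers and windings are $O(L)$. The reduced form of $X(\beta)$ has no walls. By (3) and (P3), all its endpoints have index $O(LW)$. So only $O(LW)$ values of $k$ are needed. For each of them the starting braid is $L'$-bounded, with $L'=O(LW)$.

For each $k$ there are $W$ rounds, and the size of the data does not compound from one round to the next.

- The area never exceeds $W$. So there are $O(W)$ nodes and strands, and all strand areas are at most $W$.
- Step 3 does not change any braid. By Proposition 3.3, all braids remain $L'$-bounded and are stored as words of length $O(L'W^2)$.
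- Each round adds $O(W)$ rings with moments $O(L'W)$. It changes $h$ and each existing moment by at most $1$.

Hence every call of Proposition 3.3 and Lemma 3.8 takes time polynomial in $W$ and $L$. This completes the proof of Theorem 3.1.

Theorem 1.1 follows by taking $m=\lceil CN/\varepsilon\rceil$ in Lemma 3.2. Corollary 1.2 follows because the invariants in it are Lipschitz functions of the barcode. ∎

*Remark.* We have not optimized the exponent, which is large, and we make no claim about practical running times. The method depends on braids, and gives no improvement in dimension four or higher.

## 4. Examples

**Two discs.** Let two discs of integer areas $A<B$ be carried twice around each other by translations. The model is a twist node $\Delta^4$ with leaves $R_{A,0}(\emptyset)$ and $R_{B,0}(\emptyset)$.

To find the bars of index $2$ we take $k=1$. The node becomes $\Delta^2$, both leaves get rotation number $-1$, and $h=A+B$, $\kappa=-1$. There is a pit at level $A+B$, and there are peaks at levels $2A+B$ and $A+2B$. Each round removes one unit of area from each leaf, lowers both peaks by one, and adds a ring $R_{1,0}$.

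In round $A$ the smaller leaf vanishes, and the node vanishes with it. Formula (6) returns $q^{A+B}$ in that round and zero in all the others. So the only bar of index $2$ is $(A+B,\,2A+B]$.

**A pseudo-Anosov braid.** Let $\beta=(\sigma_1\sigma_2^{-1})^k$ on three strands of unit area, with $k\geq1$ not divisible by $3$. All prong numbers equal $1$, and $r_\infty=0$. By (1) and (3), every regular point has action equal to its index. By (2), the exterior contributes nothing.

So every finite bar of index $\nu$ is $(\nu,\nu+1]$, and $c_\pm=\pm1$. This agrees with the flow, in which all three strands run out of area in the first round. If $m_\nu$ is the multiplicity of $(\nu,\nu+1]$, then (4) gives
$$\sum_\nu m_\nu u^\nu=\frac{\mathrm{tr}\,M^k-1-u-u^{-1}}{1+u},$$
where $M$ is a $2\times2$ matrix with determinant $1$ and trace $1+u+u^{-1}$. The barcode has about $\frac12\big(\frac{3+\sqrt5}{2}\big)^k$ bars, and it is obtained from a product of $k$ small matrices.
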